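\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Residual finiteness of $A_{2,3,2n}$]{A short proof that $A_{2,3,2n}$ triangle Artin groups are residually finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Meyer's theorem that the triangle Artin group $A_{2,3,2n}$ is residually finite for $n>3$. The group is an amalgam $F_3*_{F_7}F_4$, and we exhibit an action of it on $n$ points for which $F_7$ is a free factor of a point stabilizer in $F_3$. This lets us approximate the group by amalgams of finite groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $(a,b)_M$ for the word $abab\cdots$ of length $M$. The \emph{triangle Artin groups} are the groups
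\[
A_{M,N,P}=\langle a,b,c\mid (a,b)_M=(b,a)_M,\ (b,c)_N=(c,b)_N,\ (c,a)_P=(a,c)_P\rangle .
\]
A group is \emph{residually finite} if each of its nontrivial elements survives in some finite quotient. The spherical Artin groups have this property because they are linear \cite{CW,Digne}, and the three Euclidean triangle Artin groups have it as a consequence of Squier's splittings \cite{Squier}. Jankiewicz \cite{JanRF,JanSplit,JanStature} established it for many more triples by decomposing the groups as graphs of free groups.

Her results do not reach $A_{2,3,P}$ with $P\geq7$. Wu and Ye \cite{WY} showed that these groups split as graphs of free groups exactly when $P$ is even, and Meyer \cite{Meyer} then proved residual finiteness in the even case. He verifies the finite stature hypothesis of a theorem of Huang and Wise \cite{HW} by enumerating iterated fiber products of graphs, with a separate computer-assisted enumeration for $A_{2,3,8}$. We give a direct proof, which treats all of these groups at once, together with Squier's group $A_{2,3,6}$.

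\begin{theorem}[Meyer \cite{Meyer} for $n>3$]\label{main}
For every $n\geq3$, the group $A_{2,3,2n}$ is residually finite.
\end{theorem}

\subsection{Proof strategy}

Like Meyer, we start from the following splitting, which Wu and Ye obtained from a presentation of Hanham. We derive it afresh by a change of generators.

\begin{theorem}[Hanham \cite{Hanham}, Wu--Ye \cite{WY}]\label{split}
For $n\geq3$ we have $A_{2,3,2n}\cong U*_WV$, where $U$, $V$, $W$ are free of ranks $3$, $4$, $7$, and $[V:W]=2$.
\end{theorem}

The observation that shortens the proof is that $A_{2,3,2n}$ acts on $n$ points by
\[
a\mapsto(1\;2)(3\;4\;\cdots\;n),\qquad b\mapsto(1\;2),\qquad c\mapsto(2\;3),
\]
and that $W$ is a free factor of the stabilizer in $U$ of the point $2$. Stallings' proof of Marshall Hall's theorem \cite{Stallings} provides such an action of $U$ for any finitely generated subgroup. What matters here is that the action extends to the whole Artin group, so that the next criterion applies.

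\begin{theorem}\label{criterion}
Let $G=U*_WV$, where $U$ is a free group of finite rank and $[V:W]=2$. Suppose that $G$ acts on a finite set, and that $W$ is a free factor of the stabilizer in $U$ of some point. Then $G$ is residually finite.
\end{theorem}

This criterion is essentially known. It is a variant of \cite[Proposition 2.7]{JanRF}, which rests on Wise's theorem that algebraically clean graphs of free groups are residually finite \cite[Theorem 3.4]{Wise}. Our proof of it follows Baumslag's method of compatible filtrations \cite{Baumslag}, using retractions in the spirit of Boler and Evans \cite{BE}. In \cite[Theorem 2.8]{JanRF} the finite quotient that such a criterion needs is supplied by the theory of virtually special groups, whereas here it can be written down. Algebraically clean graphs of free groups are also the means by which Wu and Ye \cite{WY} prove virtual poly-freeness for triangle Artin groups.

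Section 2 constructs the action and the splitting, Section 3 proves Theorem \ref{criterion}, and Section 4 combines them. Besides the basic theory of free groups and their covering graphs, we use only two classical facts about amalgams, which are stated in Section 3.2.

\section{Splitting $A_{2,3,2n}$}

Fix $n\geq3$ and let
\[
A=A_{2,3,2n}=\langle a,b,c\mid ab=ba,\ bcb=cbc,\ (ca)^n=(ac)^n\rangle .
\]
We will work with the elements
\[
x=b^{-1}acb,\qquad y=bc,\qquad z=(ac)^n,\qquad t=bcb .
\]
Here $x$, $y$ and $zy$ are three of Hanham's generators.

\begin{lemma}\label{presentation}
The group $A$ is presented by the generators $x,y,z,t$ and the relations
\[
t^2=y^3,\qquad t(xy)t^{-1}=yx,\qquad tx^nt^{-1}=yzy^{-1},\qquad t(y^{-1}zy)t^{-1}=z .
\]
\end{lemma}

\begin{proof}
The words $x,y,t$ form a basis of the free group on $a,b,c$, with $b=y^{-1}t$, $c=t^{-1}y^2$ and $a=bxb^{-1}c^{-1}$. We adjoin the generator $z$ with its defining relation $z=bx^nb^{-1}$. Since $b=y^{-1}t$, this is the third relation in the list.

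The relation $bcb=cbc$ is equivalent to $t^2=y^3$. In its presence $c=ty^{-1}$, and $t^2$ commutes with $t$ and $y$, hence with $b$. Therefore
\[
xy=b^{-1}a\,(cb^2c)=b^{-1}a\,(b^{-1}t^2b^{-1})=b^{-1}a\,b^{-2}t^2 .
\]
So $b$ commutes with $a$ if and only if $b=y^{-1}t$ commutes with $xy$, which is the second relation. Finally, $(ca)^n=(ac)^n$ says that $c=ty^{-1}$ commutes with $z$, which is the fourth.
\end{proof}

Permutations will act on the right, so that products are read from left to right.

\begin{lemma}\label{action}
The group $A$ acts on $\{1,\dots,n\}$ in such a way that
\[
x\mapsto(1\;2\;\cdots\;n),\qquad y\mapsto(3\;2\;1),\qquad z\mapsto\mathrm{id}.
\]
\end{lemma}

\begin{proof}
Send $a\mapsto(1\;2)(3\;4\;\cdots\;n)$, $b\mapsto(1\;2)$ and $c\mapsto(2\;3)$. The relations $ab=ba$ and $bcb=cbc$ hold. The product $ac$ goes to the $n$-cycle $(2\;1\;3\;4\;\cdots\;n)$, so both $(ac)^n$ and its conjugate $(ca)^n$ go to the identity. This defines an action, and the images of $x=b^{-1}(ac)b$, $y=bc$ and $z=(ac)^n$ are as stated.
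\end{proof}

Let $U$ be the free group on the letters $x,y,z$. It acts on $\{1,\dots,n\}$ through the natural map $U\to A$. Let $L\leq U$ be the stabilizer of the point $2$, and put
\[
W=\langle\, y^3,\ xy,\ yx,\ x^n,\ yzy^{-1},\ y^{-1}zy,\ z\,\rangle\leq U .
\]

\begin{lemma}\label{basis}
These seven words are part of a free basis of $L$. In particular, they freely generate $W$, and $W$ is a free factor of $L$.
\end{lemma}

\begin{proof}
The group $L$ is the fundamental group, based at $2$, of the Schreier graph of the action. This graph has vertices $1,\dots,n$, and an edge labeled $s$ from $i$ to $i\cdot s$ for each vertex $i$ and each $s\in\{x,y,z\}$. The path
\[
1\xleftarrow{\ y\ }2\xleftarrow{\ y\ }3\xrightarrow{\ x\ }4\xrightarrow{\ x\ }\cdots\xrightarrow{\ x\ }n
\]
is a spanning tree. In it, the path from $2$ to $1$ reads $y$, and the path from $2$ to $i\geq3$ reads $y^{-1}x^{i-3}$. The edges outside the tree give a free basis of $L$, and seven of them contribute the following elements.
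\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
\text{edge}&\text{basis element}\\ \hline
y\text{-edge }1\to3 & y^3\\
x\text{-edge }2\to3 & xy\\
x\text{-edge }1\to2 & yx\\
x\text{-edge }n\to1 & y^{-1}x^{n-2}y^{-1}\\
z\text{-loops at }1,\ 2,\ 3 & yzy^{-1},\ z,\ y^{-1}zy
\end{array}
\]
Replacing $y^{-1}x^{n-2}y^{-1}$ by $(xy)(y^{-1}x^{n-2}y^{-1})(yx)=x^n$ gives another basis of $L$, and this one contains all seven words.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $V$ be the free group on $t,v_1,v_2,v_3$. The words with even exponent sum in $t$ form a subgroup of index $2$, freely generated by $t^2$, the $v_i$ and the $tv_it^{-1}$. By Lemma \ref{basis} we may identify this subgroup with $W$ by setting $t^2=y^3$ and
\begin{align*}
v_1&=xy, & v_2&=x^n, & v_3&=y^{-1}zy,\\
tv_1t^{-1}&=yx, & tv_2t^{-1}&=yzy^{-1}, & tv_3t^{-1}&=z .
\end{align*}
These seven equations are defining relations for $U*_WV$. Eliminating $v_1,v_2,v_3$ leaves the presentation in Lemma \ref{presentation}. Hence $U*_WV\cong A$, by an isomorphism that extends the natural map $U\to A$.
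\end{proof}

\section{Finite quotient procedure}

In this section $G=U*_WV$ is any group satisfying the hypotheses of Theorem \ref{criterion}, and $L\leq U$ is a point stabilizer having $W$ as a free factor. Let $K$ be the kernel of the action of $G$, and put
\[
B=U\cap K,\qquad C=W\cap K=W\cap B .
\]
Then $B$ is a normal subgroup of finite index in $U$, so it is free of finite rank. Since $W$ is normal of index $2$ in $V$, the subgroup $C$ is normal of finite index in $V$.

\subsection{Compatible filtrations}

\begin{lemma}\label{retract}
The subgroup $C$ is a free factor of $B$. In particular, $C$ is finitely generated and there is a retraction $\rho\colon B\to C$.
\end{lemma}

\begin{proof}
This is a case of the Kurosh subgroup theorem. Realize $L$ as the fundamental group of a wedge of circles in which a subwedge carries $W$, and pass to the cover corresponding to $B\leq L$. The preimage of the subwedge is a subgraph, and its component at the basepoint has fundamental group $W\cap B=C$. The fundamental group of a connected subgraph is a free factor.
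\end{proof}

\begin{definition}
For a finitely generated group $H$ and $k\geq1$, let $H_k$ be the intersection of the kernels of all homomorphisms from $H$ to the symmetric group $S_k$.
\end{definition}

There are only finitely many such homomorphisms, so $H_k$ has finite index in $H$. Every homomorphism $H\to H'$ carries $H_k$ into $H'_k$, and in particular $H_k$ is characteristic. We have $H=H_1\supseteq H_2\supseteq\cdots$, and $\bigcap_kH_k=1$ when $H$ is free, because free groups are residually finite.

It follows that $B_k$ is normal of finite index in $U$, that $C_k$ is normal of finite index in $V$, and that $\rho(B_k)\subseteq C_k\subseteq B_k$.

\begin{lemma}\label{filtration}
We have $W\cap B_k=C_k$ for every $k$, and $\bigcap_k WB_k=W$.
\end{lemma}

\begin{proof}
An element $w\in W\cap B_k$ lies in $C$, so $w=\rho(w)\in C_k$. The reverse inclusion was noted above.

Now let $u\in\bigcap_kWB_k$. After multiplying $u$ on the left by an element of $W$, we may assume that $u\in B$. Given $k$, write $u=wh$ with $w\in W$ and $h\in B_k$. Then $w\in W\cap B=C$, so $\rho(u)=w\rho(h)$ and
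\[
\rho(u)^{-1}u=\rho(h)^{-1}h\in B_k .
\]
As this holds for every $k$, we get $u=\rho(u)\in W$.
\end{proof}

\subsection{The proof of Theorem \ref{criterion}}

We use the following two facts.
\begin{itemize}
\item In an amalgam $U*_WV$, the factors embed, and the elements outside $W$ are exactly the nonempty products of terms taken alternately from $U\setminus W$ and $V\setminus W$ \cite[\S I.1.2]{Serre}.
\item An amalgam of two finite groups is virtually free, and hence residually finite \cite[\S II.2.6]{Serre}.
\end{itemize}

\begin{proof}
By Lemma \ref{filtration}, the group $W/C_k$ embeds in both $U/B_k$ and $V/C_k$. The quotient maps therefore induce a homomorphism
\[
\pi_k\colon G\longrightarrow (U/B_k)*_{W/C_k}(V/C_k)
\]
to an amalgam of finite groups. The target is residually finite, so it suffices to show that each $g\neq1$ in $G$ has $\pi_k(g)\neq1$ for some $k$.

If $g\in W$, choose $k$ with $g\notin C_k$. Otherwise write $g=g_1\cdots g_m$, with terms alternately in $U\setminus W$ and $V\setminus W$. By Lemma \ref{filtration}, for large $k$ none of the terms from $U\setminus W$ lies in $WB_k$, so their images lie outside $W/C_k$. The images of the terms from $V\setminus W$ also lie outside $W/C_k$, because $C_k\leq W$. Thus $\pi_k(g_1)\cdots\pi_k(g_m)$ is again an alternating product of terms outside the amalgamated subgroup, and it is nontrivial.
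\end{proof}

\section{Residual finiteness of $A_{2,3,2n}$}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{split}, $A_{2,3,2n}=U*_WV$ with $U$ free of rank $3$ and $[V:W]=2$. By Lemma \ref{action} this group acts on $\{1,\dots,n\}$, and by Lemma \ref{basis} the subgroup $W$ is a free factor of the stabilizer in $U$ of the point $2$. Theorem \ref{criterion} now shows that $A_{2,3,2n}$ is residually finite.
\end{proof}

\begin{remark}
The same action shows that $A=A_{2,3,2n}$ is virtually an \emph{algebraically clean} graph of free groups, that is, a finite graph of finite rank free groups whose edge groups are free factors of the adjacent vertex groups. Let $K'$ be the intersection of $K$ with the kernel of the map $A\to V/W$ that kills $U$. Then $K'$ is normal of finite index in $A$, with $K'\cap U=B$ and $K'\cap V=K'\cap W=C$. For the action of $K'$ on the Bass--Serre tree, every inclusion of an edge stabilizer in a vertex stabilizer is conjugate in $A$ to $C\leq B$ or to $C\leq C$, so Lemma \ref{retract} gives the claim. Jankiewicz and Schreve \cite[Theorem 1.1]{JS} proved that such groups are virtually residually $p$-finite for every prime $p$. Hence so is $A_{2,3,2n}$.
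\end{remark}

\begin{thebibliography}{99}

\bibitem{Baumslag} G. Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. \textbf{106} (1963), 193--209.

\bibitem{BE} J. Boler and B. Evans, \emph{The free product of residually finite groups amalgamated along retracts is residually finite}, Proc. Amer. Math. Soc. \textbf{37} (1973), 50--52.

\bibitem{CW} A. M. Cohen and D. B. Wales, \emph{Linearity of Artin groups of finite type}, Israel J. Math. \textbf{131} (2002), 101--123.

\bibitem{Digne} F. Digne, \emph{On the linearity of Artin braid groups}, J. Algebra \textbf{268} (2003), 39--57.

\bibitem{Hanham} P. E. Hanham, \emph{The CAT(0) dimension of 3-generator Artin groups}, Ph.D. thesis, University of Southampton, 2002.

\bibitem{HW} J. Huang and D. T. Wise, \emph{Stature and separability in graphs of groups}, preprint, 2019.

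\bibitem{JanRF} K. Jankiewicz, \emph{Residual finiteness of certain 2-dimensional Artin groups}, Adv. Math. \textbf{405} (2022); arXiv:2006.04717.

\bibitem{JanSplit} K. Jankiewicz, \emph{Splittings of triangle Artin groups}, arXiv:2103.01343.

\bibitem{JanStature} K. Jankiewicz, \emph{Finite stature in Artin groups}, arXiv:2307.15209.

\bibitem{JS} K. Jankiewicz and K. Schreve, \emph{Profinite properties of algebraically clean graphs of free groups}, J. Pure Appl. Algebra \textbf{229} (2025), 107775; arXiv:2312.15115.

\bibitem{Meyer} G. Meyer, \emph{Residual finiteness of $A_{2,3,2n}$ triangle Artin groups}, arXiv:2412.07063.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Squier} C. C. Squier, \emph{On certain 3-generator Artin groups}, Trans. Amer. Math. Soc. \textbf{302} (1987), 117--124.

\bibitem{Stallings} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

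\bibitem{Wise} D. T. Wise, \emph{The residual finiteness of negatively curved polygons of finite groups}, Invent. Math. \textbf{149} (2002), 579--617.

\bibitem{WY} X. Wu and S. Ye, \emph{Splittings and poly-freeness of triangle Artin groups}, arXiv:2312.08681.

\end{thebibliography}

\end{document}
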